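\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Hist}{\mathcal{H}}

\begin{document}
\title{Recursive contracts with lotteries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen, K\"ubler and Zhou characterize optimal lotteries in non-convex
contracting problems with forward-looking constraints. The largest solution of
an inf-sup functional equation is the value of the best ex-ante lottery, and
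the largest solution of a sup-inf equation is the value of the best ex-post
lottery. We give a short proof of their theorem, under the same assumptions
and for both timings at once. It rests on multipliers that vanish after
finitely many periods. A quadratic penalty shows that these suffice to obtain
the lottery value, and the corresponding dual values are the Bellman iterates
of the unconstrained value. No separation or minimax theorem is used. The
proof also shows that the lottery value is the largest solution in a much
wider class of functions.
\end{abstract}

\section{Introduction}

Dynamic contracts are often constrained by what agents expect to receive in
the future. The method of \citet{marcet2019} makes such problems recursive by
carrying the sum of past Lagrange multipliers as a state variable. Without
convexity, the resulting functional equation (FE) need not give the value of
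the best deterministic contract, and one would like to know what it does give.

\citet{skz2025}, henceforth SKZ, answer this question. They distinguish
ex-ante lotteries, for which each constraint is checked before the current
action is drawn, from ex-post lotteries, for which it is checked afterwards.
Their main result, stated in their Theorems 4.3, 4.4 and 5.1--5.4, is that for
either timing three objects coincide: the value $V$ of the lottery problem,
the value $D$ of a Lagrangian dual of the deterministic problem, and the
largest solution of an FE in a certain class $\mathcal N$. The FE has the
inf-sup form for ex-ante lotteries and the sup-inf form for ex-post lotteries.

The proof in SKZ has two long parts. To obtain $V=D$, it uses the
Fenchel--Moreau theorem in $\ell^\infty$, the Yosida--Hewitt decomposition, an
approximation by finitely supported lotteries and Mazur's theorem. To identify
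the largest solution, it shows that the Bellman operator preserves
$\mathcal N$, constructs a fixed point with the Arzel\`a--Ascoli theorem, and
compares fixed points with $D$ through tail estimates for summable multipliers.

In this paper, we replace both parts by the study of one sequence. Let $D_n$
be the dual value when multipliers must vanish from date $n$ on, so that $D_0$
is the value of the problem without forward-looking constraints. Let $\B$ be
the Bellman operator of the FE. We prove three facts.
\begin{enumerate}
\item $D_n\downarrow V=D$. This follows from the first-order condition of a
lottery problem in which violations are penalized quadratically.
\item $D_{n+1}=\B D_n$ and $D=\B D$. This follows from splitting off the first
period of the Lagrangian.
\item Every solution $F\in\mathcal N$ satisfies $F\le D_0$. This follows from
setting the current multiplier to zero, which leaves an ordinary discounted
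Bellman inequality.
\end{enumerate}
Since $\B$ is monotone, the last two facts give $F\le D_n$ for every $n$, and
the first then gives $F\le V$. Beyond elementary analysis, we use only the
compactness of the set of probability measures on a compact metric space.

The argument proves somewhat more than the original statement. The function
$F$ need not be convex or continuous, and its growth in the multiplier is
unrestricted. As corollaries we also recover the results of SKZ on multipliers
in $\ell^{\infty,*}$ and on value iteration. We do not revisit their separate
results on computing policies or on two-period constraints.

Section~\ref{sec:example} computes the sequence $D_n$ in an example, and
Section~\ref{sec:setting} describes the model. Section~\ref{sec:duality}
states the first fact, and Section~\ref{sec:recursive} treats the other two.
All proofs are in Appendix~\ref{app:proofs}; none relies on a result of SKZ.

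\subsubsection*{Related Literature}

The model and the theorem are due to SKZ, and \citet{sk2026} apply the
recursive method to taxation. The decomposition of the Lagrangian comes from
\citet{marcet2019}, and \citet{pavoni2018} show that the dual problem is
recursive even without convexity. Our proof of the second fact is this
argument, with the interchange of infimum and supremum used by SKZ. We only
add the observation that it keeps track of the horizon of the multiplier.

\citet{bloise2022} work with sets of promised utilities and show that the
Negishi method yields the value of contracts that depend on public random
signals. SKZ relate this method to the sup-inf FE. \citet{messner2012} connect
primal and dual value iteration and give conditions for convergence. Iterating
downward from the unconstrained value is a familiar device in primal problems
\citep{thomas1994,rustichini1998}, as is its set-valued counterpart
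\citep{aps1990}. Here we apply it to the dual operator.

\citet{skyz2025} prove that lottery and dual values agree in static problems
when multipliers exist. The first fact could also be deduced from the minimax
theorem of \citet{fan1953}. We prove it directly, with the penalty device that
\citet{beltrami1969} and \citet{mcshane1973} use for the multiplier rule.
The individual tools are therefore classical. Our contribution is to arrange
them around $D_n$, which removes the need for duality theory in $\ell^\infty$,
for an invariant function space and for tail estimates.

\section{An example}\label{sec:example}

A principal pays $a_t\in\{0,1\}$ to an agent in each period, and both discount
at $\beta=1/2$. The agent stays only if the expected present value of payments
is at least $3/2$. If the agent has welfare weight $\gamma\ge0$, the objective
is $(\gamma-1)\E\sum_t2^{-t}a_t$. For $\gamma\ge1$ it is optimal to pay in
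every period, and all values below equal $2(\gamma-1)$. We therefore report
them for $\gamma\le1$.

With ex-ante lotteries, the principal can pay with probability $3/4$,
independently across periods, and the value is $\frac32(\gamma-1)$. With
ex-post lotteries, an agent who observes $a_t=0$ can expect at most $1$. The
principal must then always pay, and the value is $2(\gamma-1)$.

Both Bellman operators act on the expression
\[
(\gamma+\mu-1)a-\tfrac32\mu+\tfrac12F(\gamma+\mu),
\qquad a\in\{0,1\},\ \mu\ge0 .
\]
Start from the unconstrained value $D_0(\gamma)=2\max\{\gamma-1,0\}$. Under
$\inf_\mu\max_a$, the minimizer is $\mu=1-\gamma$ and
$D_1(\gamma)=\frac32(\gamma-1)$, which is already the ex-ante value. Under
$\max_a\inf_\mu$, the action $a=0$ yields $-\infty$, and induction gives
$D_n(\gamma)=(2-2^{-n})(\gamma-1)$ for $n\ge1$. This sequence decreases to the
ex-post value. In both cases the $n$-th iterate is the value of the lottery
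problem in which the agent can leave only during the first $n$ periods.

\section{The general setting}\label{sec:setting}

The state is $z=(x,s)\in\mathcal X\times\mathcal S$, where $x$ is a physical
state and $s$ is a Markov shock with transition probabilities $\pi$. At $z$,
the planner picks an action from
$\mathcal A(z)=\{a\in\mathcal A:p(x,a,s)\ge0\}$. The next state is
$z'=(\zeta(x,a,s),s')$, and $\E_s$ denotes the expectation over
$s'\sim\pi(\cdot|s)$. The action yields a payoff $r(z,a)\in\R$, constraint
payoffs $g(z,a)\in\R^I$ and outside options $\bar g(z,a)\in\R^I$. Inequalities
between vectors are componentwise.

\subsection{Deterministic plans}

A \emph{plan} $\alpha$ from $z$ assigns to each shock history
$s^t=(s_0,\dots,s_t)$ with $s_0=s$ an action $\alpha(s^t)$ that is available
at the state then reached. Let $\Omega(z)$ be the set of plans, and let
$r_t,g_t,\bar g_t$ be the values of $r,g,\bar g$ along a plan. For a discount
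factor $\beta$ and weights $\gamma\in\R^I_+$, put
\begin{gather*}
u(\alpha)=\E\sum_{t\ge0}\beta^tr_t,\qquad
v(\alpha|s^t)=\E_{s^t}\sum_{k\ge0}\beta^kg_{t+k},\qquad
v(\alpha)=v(\alpha|s^0),\\
f(\alpha)=u(\alpha)+\gamma\cdot v(\alpha).
\end{gather*}
A plan is \emph{feasible} if $v(\alpha|s^t)\ge\bar g_t$ at every $s^t$. The
deterministic problem is to maximize $f$ over feasible plans. We maintain
Assumption 3.1 of SKZ.\footnote{SKZ write $\bar g$ as a constant for brevity
and require the constraint map to take values in $\ell^\infty$. We let
$\bar g$ depend on $(z,a)$ and make its boundedness explicit.}

\begin{assumption}\label{ass}
The sets $\mathcal S$ and $\mathcal A$ are finite, $\mathcal X$ is countable,
all transition probabilities are positive, and $0<\beta<1$. The functions
$r,g,\bar g$ are bounded. There is a feasible plan from every state.
\end{assumption}

\subsection{Ex-ante and ex-post lotteries}

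The two timings differ only in what is known when a constraint is checked. A
\emph{history} of date $t$ is
\[
h=(s_0,a_0,\dots,a_{t-1},s_t)\quad\text{(ex ante)},\qquad
h=(s_0,a_0,\dots,s_t,a_t)\quad\text{(ex post)}.
\]
From now on we fix one of the timings; all statements hold for both. Let
$\Hist(s)$ be the set of histories with $s_0=s$, and let $\Hist_n(s)$ be the
finite subset of those with date $t<n$. A plan \emph{follows} $h$ if
$\alpha(s^\tau)=a_\tau$ for every action $a_\tau$ listed in $h$. For $h$ of
date $t$, define
\[
G_h(\alpha)=1_{\{\alpha\text{ follows }h\}}\big(v(\alpha|s^t)-\bar g_t\big)\in\R^I,
\qquad
w_h=\beta^t\prod_{\tau<t}\pi(s_{\tau+1}|s_\tau)>0 .
\]

The set $\Omega(z)$ is closed in a countable product of finite sets, so it is
compact and metrizable. The functions $f$ and $G_h$ are continuous, being
uniform limits of functions of finitely many coordinates, and the $G_h$ are
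uniformly bounded. A \emph{lottery} is a Borel probability measure $P$ on
$\Omega(z)$, and we write $\varphi(P)=\int\varphi\,dP$. We use the following
standard fact: the set of Borel probability measures on a compact metrizable
space is compact and metrizable in the weak-* topology, in which
$P\mapsto\varphi(P)$ is continuous for every continuous $\varphi$
\citep[Theorem 15.11]{aliprantis2006}.

\begin{definition}
A lottery $P$ is feasible if $G_h(P)\ge0$ for all $h\in\Hist(s)$. The value of
the lottery problem is
\[
V(\gamma,z)=\sup\{f(P):P\text{ is a feasible lottery on }\Omega(z)\}.
\]
\end{definition}

For the two timings, these are the problems in Definitions 3.1 and 3.2 of SKZ.
The point mass at a feasible plan is a feasible lottery, so $V$ is finite.

\section{Duality and lotteries}\label{sec:duality}

A multiplier is a map $\lambda:\Hist(s)\to\R^I_+$. Let $\Lambda_\infty(s)$
consist of the multipliers with $\sum_hw_h\|\lambda(h)\|_1<\infty$. For finite
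$n\ge0$, let $\Lambda_n(s)$ consist of those that vanish outside $\Hist_n(s)$.
Define
\begin{gather*}
\Lag(\alpha,\lambda;\gamma,z)=f(\alpha)+\sum_{h\in\Hist(s)}w_h\,\lambda(h)\cdot G_h(\alpha),\\
\Phi(\lambda;\gamma,z)=\sup_{\alpha\in\Omega(z)}\Lag(\alpha,\lambda;\gamma,z),
\qquad
D_n(\gamma,z)=\inf_{\lambda\in\Lambda_n(s)}\Phi(\lambda;\gamma,z).
\end{gather*}
The function $D:=D_\infty$ is the dual value of SKZ, who write $D$ in the
ex-ante case and $\tilde D$ in the ex-post case. At the other extreme,
$\Lambda_0(s)=\{0\}$ and $D_0=\sup_\alpha f(\alpha)$. Clearly
$D_0\ge D_1\ge\dots\ge D$. Our first theorem contains Theorems 3.1, 4.3 and
4.4 of SKZ.

\begin{theorem}\label{thm:duality}
For every $\gamma\in\R^I_+$ and every state $z$, an optimal lottery exists and
\[
V(\gamma,z)=D(\gamma,z)=\lim_{n\to\infty}D_n(\gamma,z).
\]
\end{theorem}

The idea is to let the planner violate the constraints of the first $n$
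periods at a quadratic cost, and to ignore the later ones. At the planner's
optimum, the marginal costs of the violations form a multiplier in
$\Lambda_n(s)$. The first-order condition bounds the Lagrangian of every plan
at this multiplier. It also forces the violations to vanish as $n$ grows.

SKZ also consider multipliers in $\ell^{\infty,*}_+$, that is, positive linear
functionals $\nu$ on the space of bounded families $(y_h)_{h\in\Hist(s)}$ of
vectors in $\R^I$. The next statement is their Theorem C.3. It is not needed
for any other result below.

\begin{corollary}\label{cor:ba}
With $G(\alpha)=(G_h(\alpha))_{h\in\Hist(s)}$, we have
\[
D(\gamma,z)=\inf_{\nu\in\ell^{\infty,*}_+}\ \sup_{\alpha\in\Omega(z)}
\big[f(\alpha)+\nu(G(\alpha))\big].
\]
\end{corollary}

\section{Recursive characterization}\label{sec:recursive}

\subsection{The two functional equations}

Given $(\gamma,z)$, an action $a\in\mathcal A(z)$ and a current multiplier
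$\mu\in\R^I_+$, let
\[
R(a,\mu)=r(z,a)+\gamma\cdot g(z,a)+\mu\cdot\big(g(z,a)-\bar g(z,a)\big).
\]
For a real-valued function $F$ on $\R^I_+\times\mathcal X\times\mathcal S$,
the Bellman operator is
\[
\B F(\gamma,z)=
\begin{cases}
\displaystyle\inf_{\mu\ge0}\ \max_{a\in\mathcal A(z)}
\big[R(a,\mu)+\beta\E_sF(\gamma+\mu,z')\big]&\text{(ex ante)},\\[3mm]
\displaystyle\max_{a\in\mathcal A(z)}\ \inf_{\mu\ge0}
\big[R(a,\mu)+\beta\E_sF(\gamma+\mu,z')\big]&\text{(ex post)}.
\end{cases}
\]
Thus $F=\B F$ is the inf-sup FE in the first case and the sup-inf FE in the
second. In both cases $\B$ is monotone. The last assertion of the following
theorem is Theorems 5.1 and 5.3 of SKZ.

\begin{theorem}\label{thm:recursion}
We have $D_{n+1}=\B D_n$ for every finite $n\ge0$, and $D=\B D$.
\end{theorem}

The multipliers of later dates can be chosen separately after each first
action, so their infimum passes inside the maximum over that action. The
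multiplier of date zero has this freedom only under the ex-post timing. This
is the only source of the difference between the two equations.

\subsection{The largest solution}

Let $L=(\|r\|_\infty+\sum_i\|g^i\|_\infty)/(1-\beta)$. The class $\mathcal N$
of SKZ consists of the functions $F$ such that each $F(\cdot,z)$ is convex and
$L$-Lipschitz for $\|\cdot\|_1$, and
\begin{equation}\label{eq:N}
u(\alpha)+\gamma\cdot v(\alpha)\le F(\gamma,z)\le L(1+\|\gamma\|_1)
\end{equation}
for every feasible plan $\alpha$ from $z$.\footnote{SKZ also ask that $F$ be
continuous and that
$\|F\|_{\mathcal M}=\sum_{i,j,k\ge1}2^{-i-j-k}
\sup_{\|\gamma\|_\infty\le k}|F(\gamma,x_j,s_i)|$ be finite, where $(x_j)$ and
$(s_i)$ enumerate $\mathcal X$ and $\mathcal S$. Since the primitives are not
assumed continuous in $x$, we give $\mathcal X$ the discrete topology. Both
requirements are then automatic, because \eqref{eq:N} implies
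$|F|\le L(1+\|\gamma\|_1)$.} Our comparison argument needs much less, namely
\begin{equation}\label{eq:bdd}
\sup_zF(\gamma,z)<\infty\qquad\text{for each }\gamma\in\R^I_+ .
\end{equation}

\begin{theorem}\label{thm:largest}
The function $V=D$ belongs to $\mathcal N$ and satisfies $V=\B V$. If a
real-valued $F$ satisfies \eqref{eq:bdd} and $F\le\B F$, then $F\le V$. In
particular, $V$ is the largest solution of the FE in $\mathcal N$.
\end{theorem}

This contains Theorems 5.2 and 5.4 of SKZ, and so completes their main result.
The accumulated multiplier is unbounded, but this causes no difficulty. With
$\mu=0$ the weight $\gamma$ stays fixed, and discounting alone shows that
$F\le D_0$. Monotonicity does the rest.

\begin{remark}
If $\mathcal X$ is finite, \eqref{eq:bdd} always holds, and $V$ is the largest
of all real-valued solutions. In general the condition cannot be dropped. If
$\mathcal X=\mathbb N$ and $\zeta(x,a,s)=x+1$, then $V+\beta^{-x}$ also solves
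the FE.
\end{remark}

Finally, value iteration converges from above. The second sentence of the next
corollary is the convergence statement in Theorem F.1 of SKZ.

\begin{corollary}\label{cor:iteration}
If $F_0\ge V$ satisfies \eqref{eq:bdd}, then $\B^nF_0\to V$ pointwise. For
$F_0=L(1+\|\gamma\|_1)$, the convergence is monotone and holds in the norm
$\|\cdot\|_{\mathcal M}$.
\end{corollary}

\section{Conclusion}

The equivalence between lotteries, Lagrangian duality and the two functional
equations can be read off one decreasing sequence. It starts at the
unconstrained value, which bounds every solution in $\mathcal N$. It evolves
by the Bellman operator, and it converges to the lottery value. Finiteness of
the action set enters through the finiteness of $\Hist_n(s)$. With a continuum
of actions there are infinitely many constraints at a single date, and our
penalty argument would have to be modified.

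\appendix
\section{Proofs}\label{app:proofs}

The first three proofs establish the main result. The two corollaries follow.

\subsubsection*{Proof of Theorem \ref{thm:duality}}

We fix $(\gamma,z)$ and omit it from the notation.

\textbf{Step 1. Weak duality.} Let $P$ be feasible and
$\lambda\in\Lambda_\infty$. The series defining $\Lag$ converges uniformly in
$\alpha$, so
\[
\Phi(\lambda)\ge\int\Lag(\alpha,\lambda)\,dP
=f(P)+\sum_hw_h\,\lambda(h)\cdot G_h(P)\ge f(P).
\]
Hence $V\le D$.

\textbf{Step 2. The penalty.} For $y\in\R^I$, let $y^-=\max\{-y,0\}$
componentwise, and let $|\cdot|$ be the Euclidean norm. The function
$y\mapsto-\frac12|y^-|^2$ is differentiable with gradient $y^-$. For $n\ge1$,
compactness gives a lottery $P_n$ that maximizes
\[
f(P)-\frac n2\,Q_n(P),\qquad\text{where }
Q_n(P)=\sum_{h\in\Hist_n}w_h\,|G_h(P)^-|^2,
\]
over all lotteries. Define $\lambda_n\in\Lambda_n$ by
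$\lambda_n(h)=n\,G_h(P_n)^-$ for $h\in\Hist_n$. For any plan $\alpha$, the
right derivative of the objective along
$(1-\epsilon)P_n+\epsilon\delta_\alpha$ at $\epsilon=0$ is nonpositive:
\[
f(\alpha)-f(P_n)+\sum_{h\in\Hist_n}w_h\,\lambda_n(h)\cdot
\big(G_h(\alpha)-G_h(P_n)\big)\le0 .
\]
Since $y^-\cdot y=-|y^-|^2$, this says that
$\Lag(\alpha,\lambda_n)\le f(P_n)-nQ_n(P_n)$. Taking the supremum over
$\alpha$ and using Step 1, we obtain
\begin{equation}\label{eq:chain}
V\le D\le D_n\le f(P_n)-nQ_n(P_n).
\end{equation}

\textbf{Step 3. The limit.} As $f$ is bounded and $V$ is finite,
\eqref{eq:chain} forces $Q_n(P_n)\to0$. Since $w_h>0$, it follows that
$G_h(P_n)^-\to0$ for each $h$. The limit $P^*$ of a convergent subsequence of
$(P_n)$ is therefore feasible. Along this subsequence, \eqref{eq:chain} gives
\[
V\le D\le\lim_nD_n\le f(P^*)\le V.\tag*{$\square$}
\]

\subsubsection*{Proof of Theorem \ref{thm:recursion}}

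We treat $n=0,1,\dots,\infty$ together, with $\infty+1=\infty$. Each $D_n$ is
finite, because $V\le D_n\le D_0$.

A plan $\alpha\in\Omega(z)$ consists of a first action $a\in\mathcal A(z)$
and, for each $s'$, an arbitrary continuation plan $\alpha_{s'}\in\Omega(z')$.
A multiplier $\lambda\in\Lambda_{n+1}(s)$ consists of its values at date zero
and, for each pair $(a,s')$, an arbitrary continuation multiplier
$\lambda_{a,s'}\in\Lambda_n(s')$, given by $\lambda_{a,s'}(h)=\lambda(s,a,h)$.
This includes $n=\infty$, since there are finitely many pairs and
\[
w_{(s,a,h)}=\beta\pi(s'|s)\,w_h\qquad\text{for }h\in\Hist(s').
\]
Denote the date-zero value by $\mu_a$. Thus $\mu_a=\lambda(s)$ does not depend
on $a$ in the ex-ante case, while $\mu_a=\lambda(s,a)$ is unrestricted in the
ex-post case.

Let $\alpha$ have first action $a$. The terms of $\Lag$ from histories of date
zero add up to $\mu_a\cdot(v(\alpha)-\bar g(z,a))$. Later histories contribute
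only if their first action is $a$, and
$G_{(s,a,h)}(\alpha)=G_h(\alpha_{s'})$ for $h\in\Hist(s')$. Using
$u(\alpha)=r(z,a)+\beta\E_su(\alpha_{s'})$ and
$v(\alpha)=g(z,a)+\beta\E_sv(\alpha_{s'})$, we get
\[
\Lag(\alpha,\lambda;\gamma,z)=R(a,\mu_a)
+\beta\E_s\Lag(\alpha_{s'},\lambda_{a,s'};\gamma+\mu_a,z').
\]
Taking the supremum over the continuation plans, and then over $a$, gives
\begin{equation}\label{eq:split}
\Phi(\lambda;\gamma,z)=\max_{a\in\mathcal A(z)}
\big[R(a,\mu_a)+\beta\E_s\Phi(\lambda_{a,s'};\gamma+\mu_a,z')\big].
\end{equation}
Hold $(\mu_a)$ fixed. Each $\Phi(\lambda_{a,s'};\gamma+\mu_a,z')$ is at least
$D_n(\gamma+\mu_a,z')$. All of them can be brought within $\epsilon$ of these
bounds at once, because the $\lambda_{a,s'}$ are chosen separately. Hence
\[
D_{n+1}(\gamma,z)=\inf_{(\mu_a)}\ \max_{a\in\mathcal A(z)}
\big[R(a,\mu_a)+\beta\E_sD_n(\gamma+\mu_a,z')\big].
\]
In the ex-ante case, the right-hand side is $\B D_n(\gamma,z)$ by definition.
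In the ex-post case, it is clearly at least $\B D_n(\gamma,z)$. Conversely, if
$c>\B D_n(\gamma,z)$, then for each $a$ some $\mu_a$ makes the bracket smaller
than $c$. So equality holds here as well. \hfill$\square$

\subsubsection*{Proof of Theorem \ref{thm:largest}}

Theorems \ref{thm:duality} and \ref{thm:recursion} give $V=D=\B V$. The
function $V(\cdot,z)$ is the supremum of the affine functions
$\gamma\mapsto u(P)+\gamma\cdot v(P)$ over the feasible lotteries, a set that
does not depend on $\gamma$. Their coefficients are bounded by $L$ in absolute
value, and the point masses at feasible plans are among these lotteries. Hence
$V\in\mathcal N$.

Setting $\mu=0$ shows that $\B F\le\T F$ for every $F$, where
\[
\T F(\gamma,z)=\max_{a\in\mathcal A(z)}
\big[r(z,a)+\gamma\cdot g(z,a)+\beta\E_sF(\gamma,z')\big].
\]
Equation \eqref{eq:split} with $\lambda=0$ says that $D_0=\T D_0$. Now suppose
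that $F\le\B F$ and that \eqref{eq:bdd} holds. Fix $\gamma$ and let
$m=\sup_z(F-D_0)(\gamma,z)$, which is finite because $D_0(\gamma,\cdot)$ is
bounded. At this $\gamma$ and every $z$,
\[
F\le\T F\le\T D_0+\beta m=D_0+\beta m .
\]
Thus $m\le\beta m$, so $m\le0$. Since $\gamma$ was arbitrary, $F\le D_0$. If
$F\le D_n$, then $F\le\B F\le\B D_n=D_{n+1}$. By induction and
Theorem~\ref{thm:duality}, $F\le\lim_nD_n=V$. Finally, every member of
$\mathcal N$ satisfies \eqref{eq:bdd}. \hfill$\square$

\subsubsection*{Proof of Corollary \ref{cor:ba}}

Each $\lambda\in\Lambda_\infty$ defines a positive functional
$y\mapsto\sum_hw_h\lambda(h)\cdot y_h$, so the infimum is at most $D$. For the
converse we splice plans, as in \citet{dechert1982}, \citet{pavoni2018} and
SKZ. Given $\nu$, let $w_h\lambda^i(h)$ be its value at the unit vector with
index $(h,i)$. By positivity these numbers are nonnegative and sum to at most
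$\nu(\mathbf 1)$, so $\lambda\in\Lambda_\infty$.

Given a plan $\alpha$, let $\alpha^n$ agree with it before date $n$ and
continue with a feasible plan from each state reached at date $n$. Then
$G_h(\alpha^n)\ge0$ for $h\notin\Hist_n$, and positivity gives
\[
f(\alpha^n)+\nu(G(\alpha^n))\ge
f(\alpha^n)+\sum_{h\in\Hist_n}w_h\,\lambda(h)\cdot G_h(\alpha^n).
\]
Since $\alpha^n\to\alpha$, the right-hand side tends to $\Lag(\alpha,\lambda)$
by continuity and dominated convergence. The supremum of $f+\nu(G)$ over plans
is therefore at least $\Phi(\lambda)\ge D$. \hfill$\square$

\subsubsection*{Proof of Corollary \ref{cor:iteration}}

Put $F_n=\B^nF_0$ and
$c(\gamma)=\max\{\sup_zF_0(\gamma,z),\,L(1+\|\gamma\|_1)\}$. Since
$r+\gamma\cdot g\le(1-\beta)c(\gamma)$, we have $\B c\le\T c\le c$.
Monotonicity then gives $V\le F_n\le c$ for all $n$. Let
$\bar F=\limsup_nF_n$. The upper limit of a finite sum, a finite maximum or an
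infimum is at most the sum, maximum or infimum of the upper limits. Hence
$\bar F\le\B\bar F$, and Theorem~\ref{thm:largest} gives $\bar F\le V$. This
proves pointwise convergence.

If $F_0=L(1+\|\gamma\|_1)$, then $F_0=c$, so $F_1\le F_0$ and the sequence
decreases. The three operations above preserve upper semicontinuity, so each
$F_n(\cdot,z)-V(\cdot,z)$ is upper semicontinuous. For $\epsilon>0$, the sets
\[
\{\gamma\in\R^I_+:\ \|\gamma\|_\infty\le k,\ F_n(\gamma,z)-V(\gamma,z)\ge\epsilon\}
\]
are compact and decrease in $n$ to the empty set, so they are eventually
empty. Thus each term of the series $\|F_n-V\|_{\mathcal M}$ tends to zero.
Since $0\le F_n-V\le2L(1+\|\gamma\|_1)$, dominated convergence shows that the
sum does too. \hfill$\square$

\end{document}
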